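# Commensurated subgroups of cohomological codimension one in arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margolis proved that if G and a commensurated subgroup H are both of type VFP and vcd G = vcd H + 1, then G is the fundamental group of a graph of groups commensurable with H. We remove every finiteness hypothesis on G, including countability. The remaining finiteness hypothesis on H is sharp. The method also proves the Stallings–Swan–Dunwoody theorem for all totally disconnected locally compact groups.

## 1. Introduction

A subgroup H ≤ G is *commensurated* (or *almost normal*) if it is commensurable with all its conjugates. Coefficient rings are commutative and non-zero. Actions on trees are without inversions. We write vcd_R G ≤ d if some finite-index subgroup of G has cd_R ≤ d, and Gcd_R for Gorenstein cohomological dimension.

### Previous results

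Suppose H is commensurated in G and has cohomological codimension one. Does G act on a tree with all stabilisers commensurable with H?

For H = 1 the answer is yes for every G, by Stallings, Swan and Dunwoody [St, Sw, D1]. Kropholler [K] proved it when G is finitely generated and H is a Poincaré duality group with no non-abelian free subgroup. Related work of Bieri and Walker is described in [M1].

The strongest general results I know are those of Margolis [M1, Theorems 1.2, 5.5, 5.8, 5.9], who obtains the tree in the following cases.

- G and H are of type VFP. The same holds over a PID if G is also of type FP₂(ℤ/2).
- The dimension is Gcd over a field k, both groups are of type FP_∞(k), and G is of type FP₂(ℤ/2).
- G is finitely generated, cd G = n+1, and H is an n-dimensional duality group.

There is a parallel problem for a totally disconnected locally compact (t.d.l.c.) group G and the rational discrete cohomological dimension cd_ℚ of Castellano–Weigel [CW]. Does cd_ℚ G ≤ 1 force an action on a tree with compact open stabilisers? Castellano [C] proved this for compactly presented G. Castellano, Marchionna and Weigel [CMW] proved it for compactly generated G whose compact open subgroups have bounded Haar measure. They also asked whether groups of dimension one are coherent [CMW, Question D]. The dimension-one problem is still recorded as open in [CMN, §5].

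### New results

**Theorem A.** *Let G be any group, H a commensurated subgroup, and R a ring. Assume one of the following.*

*(a) H is of type VFP(R) and vcd_R G ≤ vcd_R H + 1.*

*(b) R is a PID, H is of type FP_∞(R), and Gcd_R G ≤ Gcd_R H + 1 < ∞.*

*Then G is the fundamental group of a graph of groups in which every vertex and edge group is commensurable with H. If G is finitely generated, the graph can be taken finite.*

This contains all the results of Margolis listed above, and it goes beyond them already for finitely presented G. The example ℤ < ℚ shows that infinite graphs are needed in general.

**Theorem B.** *A t.d.l.c. group G has cd_ℚ G ≤ 1 if and only if it acts on a tree with compact open vertex stabilisers. In that case every compactly generated closed subgroup of G is compactly presented.*

**Sharpness.** A group of cohomological dimension n is of type FP exactly when it is of type FP_n. In Theorem A this cannot be weakened to FP_{n−1} for any n ≥ 1, even if G is of type F and H is normal.

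Indeed, let H be the kernel of the map (F₂)ⁿ → ℤ sending every standard generator to 1. This Stallings–Bieri group is of type FP_{n−1} (see [BB]). It contains ℤⁿ, so cd H = n. The group G = (F₂)ⁿ × ℤ has dimension n+1, and G/H ≅ ℤ². If the tree existed, H would fix a vertex, and ℤ² would act freely on the fixed subtree of H. This is impossible.

### Method

Margolis uses a Künneth formula and Dunwoody's accessibility theorem, and both steps use the finiteness of G. We use neither. Section 2 defines a dimension dim_k(G,H) for G/H, modelled on the coarse cohomological dimension of [M2]. Section 3 shows that dimension drops by n on passing from G to G/H. Section 4 shows that dimension one yields a tree.

When G is finitely generated over H, the last step is closely related to Margolis's theorem that quasi-geodesic spaces of coarse cohomological dimension one are quasi-trees [M2]. We give a direct proof. The passage to arbitrary G rests on a saturation operation on subgroups. It also uses Kaplansky's device of countable closed subsets, and it enlarges trees along a chain of subgroups as in [DD, Chapter III].

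## 2. Controlled dimension

In Sections 2–4, k is a field and H is commensurated in G. Put X = G/H, with base point x₀ = H and projection π: G → X.

Commensuration says that point stabilisers have finite orbits on X. Hence, for finite sets F ⊂ X and E ⊂ G:

- the set π(π⁻¹(F)E) is finite;
- π⁻¹(F) lies in finitely many right cosets of H.

For a set Y, let C_q(Y) be the k-vector space with basis Y^{q+1}, with the usual boundary ∂ and augmentation aug: C₀(Y) → k. Define the cone operator by y∗(y₀,…,y_q) = (y,y₀,…,y_q). Then ∂(y∗c) = c for every reduced cycle c.

A linear map θ: C_q(X) → C_r(X) is **controlled** if for each σ ∈ X^{q+1} there is a finite F ⊂ X with

θ(gσ) ∈ C_r(gF) for all g ∈ G.

Equivariant maps are controlled. So are sums and composites of controlled maps.

**Definition.** We write dim_k(G,H) ≤ d if there is an augmentation-preserving chain map φ: C(X) → C(X) that is controlled in each degree and zero in degrees > d. Put dim_k G = dim_k(G,1).

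**Lemma 2.1.** *If φ is a controlled augmentation-preserving chain map, then 1 − φ = ∂t + t∂ for controlled maps t: C_q(X) → C_{q+1}(X).*

*Proof.* Inductively, σ − φσ − t∂σ is a reduced cycle. Put tσ = σ₀∗(σ − φσ − t∂σ), where σ₀ is the first vertex of σ. This is controlled by induction. ∎

**Lemma 2.2.** *If dim_k(G,H) ≤ 0, then X is finite.*

*Proof.* Since φ₀∂ = 0, the chain φ₀(x) does not depend on x. It is non-zero; let y be in its support. By control there is a finite F with y ∈ gF for all g. Thus X = Gy ⊂ F. ∎

## 3. The dimension of the quotient

**Theorem 3.1.** *Suppose H is of type FP_∞(k), Hⁿ(H;kH) ≠ 0, and H^q(H;kH) = 0 for q > n. If dim_k G ≤ d, then d ≥ n and dim_k(G,H) ≤ d − n.*

The idea is to multiply a chain in X by a locally finite n-cycle of the fibre, compress it in G, and integrate along the fibre. We use a fibrewise version of Roe's coarse chains.

For finite S ⊂ G and F ⊂ X, let L_q^S(F) be the space of possibly infinite k-linear combinations of tuples (g₀,…,g_q) ∈ G^{q+1} such that

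g_i⁻¹g_j ∈ S and π(g_i) ∈ F for all i, j.

Put L(F) = ⋃_S L^S(F) and L = ⋃_F L(F). Left translation by g carries L^S(F) onto L^S(gF).

Let θ: C_q(G) → C_r(G) be controlled, and fix S. The tuples with all g_i⁻¹g_j ∈ S form finitely many G-orbits. So there is a finite E ⊂ G with θ(g₀,…,g_q) ∈ C_r(g₀E) for all these tuples. A given element of G^{r+1} therefore occurs in the images of only finitely many of them. Hence θ extends termwise to L_q → L_r, and

(3.1) θ(L_q^S(gF)) ⊂ L_r(gF′) for all g ∈ G, where F′ = π(π⁻¹(F)E).

These extensions respect sums and composites. In particular L is a chain complex, and the L^S(F) are subcomplexes.

**Lemma 3.2.** *Let H be of type FP_∞(k), let q ≥ 0, and let F ⊂ X be finite and non-empty.*

1. *The inclusion L(F) → L is a homology isomorphism, and H_q(L) ≅ Hom_k(H^q(H;kH), k).*
2. *There is a finite S such that every class in H_q(L) is represented in L_q^S({x₀}).*
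3. *For each finite S there is a finite S′ such that every cycle in L_q^S(F) which bounds in L bounds in L^{S′}(F).*

*Proof.* After translating, assume x₀ ∈ F. Write L⁰ = L({x₀}).

Choose a right transversal for H containing 1. Define ρ: π⁻¹(F) → H by ρ(ha) = h, for h ∈ H and a in the transversal. Only finitely many a occur. Hence the induced chain map ρ and the prism operator

Δ(g₀,…,g_q) = Σ_i (−1)^i (ρg₀,…,ρg_i,g_i,…,g_q)

extend termwise to L(F). They send L^S(F) into L^{S₁}(F), with S₁ depending only on S and F. The map ρ is a retraction onto L⁰, and 1 − ρ = ∂Δ + Δ∂. So L⁰ → L(F) is a homotopy equivalence. Taking the union over F gives the first assertion of (1).

Let W be the right kH-module of all formal sums Σ_{h∈H} a_h h. The rule (Σ a_h h)⊗τ ↦ Σ a_h hτ identifies W ⊗_{kH} C(H) with L⁰. Let P → k be a resolution by finitely generated free kH-modules. Choose mutually inverse kH-homotopy equivalences u: C(H) → P and v: P → C(H), and a kH-homotopy η with 1 − vu = ∂η + η∂. We use the same letters after tensoring with W.

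Since W ≅ Hom_k(kH,k) and each P_q is finitely generated and free,

W ⊗_{kH} P ≅ Hom_k(Hom_{kH}(P,kH), k).

This completes (1).

As P_q is finitely generated, v(W ⊗ P_q) ⊂ L_q^{S(q)}({x₀}) for some finite set S(q). Every cycle c of L⁰ is homologous to vuc. This proves (2).

Finally, let c ∈ L_q^S(F) bound in L. Then ρc = c − ∂Δc bounds in L. By (1), ρc = ∂b for some b ∈ L⁰. Therefore

c = ∂(vub + ηρc + Δc).

The first term lies in L^{S(q+1)}({x₀}), whatever b is. Since η is H-equivariant, the other two lie in L^{S₂}(F) for some S₂ depending only on q, S and F. This proves (3). ∎

*Proof of Theorem 3.1.* By Lemma 3.2(1), there is a non-zero class ζ ∈ H_n(L), and H_q(L) = 0 for q > n. Choose a linear map λ: L_n → k that vanishes on boundaries and takes the value 1 on ζ. Write |σ| for the set of entries of a tuple σ.

**Step 1: multiplication by ζ.** We construct linear maps z: C_q(X) → L_{n+q} such that each z(x) is a cycle representing ζ, such that ∂z = z∂ for q ≥ 1, and such that

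(3.2) for each σ there is a finite S with z(gσ) ∈ L^S(g|σ|) for all g ∈ G.

For each x ∈ X choose g with x = gx₀. Represent g⁻¹ζ by a cycle as in Lemma 3.2(2), and let z(x) be its translate by g.

Now let q ≥ 1, and fix a representative σ of a G-orbit in X^{q+1}. For each σ′ in that orbit choose g with σ′ = gσ. The chain z(∂σ′) is a cycle, and it bounds in L. For q = 1 this is because its class is ζ − ζ. For q > 1 it is because H_{n+q−1}(L) = 0.

By (3.2) for the faces of σ, we have g⁻¹z(∂σ′) ∈ L^S(|σ|) with S independent of σ′. By Lemma 3.2(3), this cycle has a filling in L^{S′}(|σ|) with S′ independent of σ′. Let z(σ′) be the translate of that filling by g. Then (3.2) holds.

**Step 2: integration along the fibre.** We construct linear maps α: L_{n+q} → C_q(X) such that aug∘α = λ for q = 0, such that ∂α = α∂ for q ≥ 1, and such that

(3.3) α(L_{n+q}(F)) ⊂ C_q(F) for all finite F.

Let L_m[F] ⊂ L_m consist of the chains supported on tuples whose entries project onto exactly F. As vector spaces, L_m = ⊕_F L_m[F] and L_m(F) = ⊕_{F′⊂F} L_m[F′]. Choose x_F ∈ F for each finite non-empty F. For c ∈ L_{n+q}[F] put

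α(c) = λ(c)x_F if q = 0, and α(c) = x_F∗α(∂c) if q ≥ 1.

Inductively α(∂c) is a reduced cycle in C_{q−1}(F); for q = 1 this uses λ∂ = 0. The stated properties follow.

**Step 3: the composite.** Let φ witness dim_k G ≤ d, and extend it to L. By Lemma 2.1, applied to the trivial subgroup, φ induces the identity on the homology of L. Put

ψ = αφz: C(X) → C(X).

This is a chain map, and aug ψ(x) = λ(φz(x)) = 1 for all x. It vanishes in degree q whenever n + q > d. In particular d ≥ n. Applying (3.2), (3.1) and (3.3) in turn shows that ψ is controlled. ∎

## 4. Dimension one gives a tree

Call a subgroup of G **small** if it contains, with finite index, the pointwise stabiliser of some finite non-empty subset of X. The following facts are immediate from commensuration.

- Small subgroups are commensurable with H and have finite orbits on X.
- Conjugates and finite intersections of small subgroups are small. So is any subgroup lying between two small subgroups.
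- The setwise stabiliser of a finite non-empty subset of X or of X² is small.

Call a subgroup **open** if it contains a small subgroup. Say K is **finitely generated over** A if K = ⟨A,S⟩ with S finite. Say K is **compactly generated** if it is finitely generated over a small subgroup.

For open K, a K-tree is **proper** if all its vertex stabilisers are small. Its edge stabilisers are then small too. A small subgroup of K has finite orbits on a proper K-tree, and so fixes a vertex.

**Theorem 4.1.** *If dim_k(G,H) ≤ 1, then there is a proper G-tree.*

### 4.1. Two standard tools

Graphs may have loops, multiple edges and vertices of infinite degree. Edges are directed and actions preserve direction, but paths ignore it. For a set U of vertices, δU is the set of edges with exactly one end in U. A set *separates* two points if it contains exactly one of them.

**Structure tree theorem** (Dicks–Dunwoody [DD, Theorems II.2.20 and II.1.5]; see also [D2]). *Let a group K act on a connected graph Γ, and let m ≥ 1. There are a K-tree T and a K-map ν: VΓ → VT with the following properties. The preimage U under ν of any half-tree of T has δU finite. The Boolean algebra generated by these preimages contains every U ⊂ VΓ with |δU| ≤ m.*

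We use this only when K is open in G and the edge set of Γ is a union of finitely many K-orbits in X². In that situation we can and do assume that **T has finitely many edge orbits and small edge stabilisers**.

To see this, replace T by the union of the geodesics joining the images of adjacent vertices of Γ. This is an invariant subtree with finitely many edge orbits, and only trivial preimages are lost. For a remaining edge ε, the corresponding set δU ⊂ X² is finite and non-empty. The group K_ε preserves δU, and it contains the K-stabiliser of any edge in δU. So K_ε is small.

**Lemma 4.2.** *Let K be finitely generated over an open subgroup A. Suppose K acts on a tree with finitely many edge orbits and small edge stabilisers, and that A fixes a vertex v₀. Then K_{v₀} is finitely generated over A, and K_v is compactly generated for each vertex v ∉ Kv₀.*

*Proof.* Write K as the fundamental group of the finite quotient graph of groups, with K_{v₀} among the vertex groups. Let K = ⟨A,S⟩ with S finite. Express each element of S as a word in the vertex groups and stable letters.

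For each vertex group K_v, let K′_v be the subgroup generated by the incident edge groups, the letters from K_v in these words, and also A if v = v₀. The groups K′_v, with the original edge groups, form a graph of groups whose fundamental group maps onto K. A reduced word for the new graph of groups is reduced for the old one. So the normal form theorem gives K′_v = K_v.

The edge groups are small, so each is finitely generated over its intersection with any open subgroup. The lemma follows. ∎

### 4.2. Cuts supplied by dimension one

For the rest of this section let φ witness dim_k(G,H) ≤ 1, and take t from Lemma 2.1. The map p = φ₁ + t∂: C₁(X) → C₁(X) is controlled, and it satisfies ∂p = ∂ and p∂ = 0. That is,

∂p(x,y) = y − x and p(x,y) + p(y,z) = p(x,z).

By control, for each g ∈ G there is a finite set Φ(g) ⊂ G containing 1 such that

p(ax₀, agx₀) ∈ C₁(aΦ(g)x₀) for all a ∈ G.

For S ⊂ G put Φ(S) = ⋃_{s∈S} Φ(s).

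For e ∈ X², let f_e(x) ∈ k be the coefficient of e in p(x₀,x). Then f_e(y) − f_e(x) is the coefficient of e in p(x,y). Consequently:

(4.1) If e = (u,u′) and f_e(ax₀) ≠ f_e(agx₀), then u, u′ ∈ aΦ(g)x₀.

### 4.3. Compactly generated subgroups

**Proposition 4.3.** *Every compactly generated subgroup K ≤ G has a proper tree.*

*Proof.* Write K = ⟨K∩H, S⟩ with S finite and non-empty. Let Γ have vertex set Y = Kx₀ and edges (ax₀, asx₀) for a ∈ K and s ∈ S. It is connected, locally finite and vertex-transitive. Let d_Γ be its path metric.

Put F = Φ(S)x₀. For u ∈ X put

N(u) = {ax₀ : a ∈ K, u ∈ aF}.

Note that y ∈ N(y) for y ∈ Y. If u ∈ aF ∩ bF, then a⁻¹b lies in {c ∈ K : cF ∩ F ≠ ∅}. This set is a finite union of cosets of point stabilisers, so it moves x₀ to only finitely many points. Hence there is r ≥ 1 such that every N(u) has d_Γ-diameter at most r.

Let 𝒜 be the family of sets U ⊂ Y such that δU ≠ ∅ and the initial vertices of the edges in δU form a set of diameter at most r. A set U is determined by δU up to complement. So 𝒜 has finitely many K-orbits, and there is m with |δU| ≤ m for all U ∈ 𝒜. For each U ∈ 𝒜 choose an initial vertex o(U) of an edge in δU.

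*Claim: distinct points x, y ∈ Y are separated by at least d_Γ(x,y)/r − 1 members of 𝒜.*

Since ∂p(x,y) = y − x, the support of p(x,y) contains an undirected path e₁,…,e_ℓ from x to y in X. Put

U_i = {w ∈ Y : f_{e_i}(w) = f_{e_i}(x)}.

This set separates x from y. If e_i = (u,u′), then by (4.1) the initial vertex of every edge in δU_i lies in N(u) ∩ N(u′). Hence U_i ∈ 𝒜. Moreover, consecutive terms of the sequence

x, o(U₁), …, o(U_ℓ), y

lie in a common set N(u), so they are at distance at most r. Deleting the segments between repeated terms shows that at least d_Γ(x,y)/r − 1 of the points o(U_i) are distinct. This proves the claim.

Take the structure tree T and the map ν for Γ and m. For one U in each K-orbit of 𝒜, express U as a Boolean combination of preimages of half-trees. This involves finitely many pairs (U,ε), with ε an edge of T. Let ℛ be the union of the K-orbits of these pairs. If U ∈ 𝒜 separates x from y, then (U,ε) ∈ ℛ for some edge ε between νx and νy.

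For fixed ε, the set {U : (U,ε) ∈ ℛ} is a finite union of K_ε-orbits. Each orbit is finite because K_ε is small. As T has finitely many edge orbits, these sets have size at most some constant C. The claim now gives

d_Γ(x,y)/r − 1 ≤ C·d_T(νx,νy) for all x, y ∈ Y.

For a vertex v of T, the set ν(K_v x₀) is bounded in T. So K_v x₀ is bounded in Γ, and hence finite. Also K_v is open, since it contains an edge stabiliser or equals K. Therefore K_v is small. ∎

### 4.4. Saturated subgroups

Let ℱ be the family of all G-translates of level sets of the functions f_e: X → k. Its members satisfy a uniform bound:

(4.2) For each g ∈ G there is m(g) < ∞ such that each U ∈ ℱ separates at most m(g) of the pairs in the orbit G·(x₀,gx₀).

It suffices to check this for a level set of f_e, where e = (u,u′). By (4.1), the separated pairs lie in

{a·(x₀,gx₀) : a ∈ G, u ∈ aΦ(g)x₀}.

This is a finite union of G_u-orbits, so it is finite. Its size does not depend on u, because G is transitive on X.

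For H ≤ K ≤ G, call the fibres of X → G/K the *K-blocks*. Let ℱ_K consist of the members of ℱ that are unions of K-blocks. This family is G-invariant. So "not separated by any member of ℱ_K" is a G-invariant equivalence relation on X. Its classes are the blocks of the subgroup

sat(K) = {g ∈ G : no member of ℱ_K separates x₀ from gx₀}.

We have K ≤ sat(K), and sat preserves inclusions. Also ℱ_{sat(K)} = ℱ_K, so sat(sat(K)) = sat(K). Call K **saturated** if H ≤ K and sat(K) = K.

**Lemma 4.4.** *For every S ⊂ G we have sat(⟨H,S⟩) ≤ ⟨H,Φ(S)⟩.*

*Proof.* Put K = ⟨H,S⟩ and M = ⟨H,Φ(S)⟩. Suppose the two entries of e ∈ X² lie in different M-blocks. By (4.1), f_e(ax₀) = f_e(asx₀) for all a ∈ G and s ∈ S. So the function a ↦ f_e(ax₀) is right K-invariant, and the level sets of f_e belong to ℱ_K.

Let g ∈ sat(K). Then f_e(gx₀) = f_e(x₀) for every such e. Thus each pair in the support of p(x₀,gx₀) lies in a single M-block. The boundary gx₀ − x₀ of this chain therefore maps to zero in k[G/M]. Hence g ∈ M. ∎

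**Lemma 4.5.** *Let M be finitely generated over a saturated subgroup A. Then M acts on a tree with finitely many edge orbits and small edge stabilisers, in which A is the stabiliser of a vertex.*

*Proof.* Write M = ⟨A,S⟩ with S finite. Let Γ have vertex set M/A and edge set ⋃_{s∈S} M·(x₀,sx₀) ⊂ X², where the edge (ax₀,asx₀) joins aA to asA. This graph is connected.

Each U ∈ ℱ_A defines a set of vertices U′ = {aA : a ∈ M, ax₀ ∈ U}. By (4.2), |δU′| ≤ m, where m = 1 + Σ_{s∈S} m(s). Since A is saturated, the sets U′ separate any two distinct vertices. So the map ν to the structure tree for Γ and m is injective. The stabiliser of the image of the vertex 1·A is therefore A. ∎

**Proposition 4.6.** *Let A ≤ B ≤ M ≤ G, where A and B are saturated and M is finitely generated over A. Then every proper A-tree T_A embeds A-equivariantly in a proper B-tree, in such a way that B_v = A_v for each vertex v of T_A.*

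*Proof.* The group M is finitely generated over B. By Lemma 4.5, B is a vertex stabiliser in an M-tree with finitely many edge orbits and small edge stabilisers. Since A fixes this vertex, Lemma 4.2 shows that B is finitely generated over A.

Now apply Lemma 4.5 to A ≤ B. We get a B-tree T and a vertex v₀ with stabiliser A. By Lemma 4.2 and Proposition 4.3, B_v has a proper tree T_v for each v ∉ Bv₀. Put T_{v₀} = T_A.

Form the forest ⊔_v B ×_{B_v} T_v, where v runs over a set of orbit representatives containing v₀. Its components are indexed by the vertices of T. For one edge ε in each edge orbit of T, the small group B_ε fixes a vertex in each of the two components indexed by the ends of ε. Join these two vertices by an edge, and extend equivariantly.

Collapsing the components of the forest recovers T, so the result is a B-tree. The stabiliser in B of a vertex of T_v is its stabiliser in B_v. Hence the new tree is proper and contains T_A as required. ∎

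### 4.5. Proof of Theorem 4.1

By iterating Φ, each element of G lies in a countable set Σ with Φ(Σ) ⊂ Σ. Well-order a family of such sets covering G. List each of them in order type ω, allowing repetitions, and concatenate the lists. This gives an enumeration (g_i)_{i<κ} of G, with κ a limit ordinal.

Put S_i = {g_j : j < i}. If β ≤ κ is zero or a limit ordinal, then Φ(S_β) ⊂ S_β. Define an increasing chain of saturated subgroups by

G_i = sat(⟨H,S_i⟩), for i ≤ κ.

By Lemma 4.4, G_β = ⟨H,S_β⟩ when β is zero or a limit. Hence G₀ = H, G_κ = G, and G_β = ⋃_{i<β} G_i for limit β.

Given i < κ, write i = β + ℓ with β zero or a limit and ℓ finite. Lemma 4.4 gives

G_i ≤ G_{i+1} ≤ ⟨G_i, Φ(g_β), …, Φ(g_{β+ℓ})⟩.

The last group is finitely generated over G_i. So Proposition 4.6 applies to G_i ≤ G_{i+1}.

We construct an increasing chain of proper G_i-trees T_i, with compatible actions, in which the stabiliser of a vertex never changes once the vertex has appeared. Let T₀ be a point. Use Proposition 4.6 at successor ordinals. At a limit β take the union. It is a G_β-tree, and each vertex keeps its stabiliser because G_β = ⋃_{i<β} G_i. Then T_κ is a proper G-tree. ∎

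## 5. Proofs of Theorems A and B

We first reduce to a field of coefficients. For a PID and groups of type VFP, such a reduction appears in [M1], following Bieri.

**Lemma 5.1.** *If D is a non-zero finitely generated RH-module, then k ⊗_R D ≠ 0 for some homomorphism from R to a field k.*

*Proof.* By finite generation, the set of ideals I of R with ID ≠ D is closed under unions of chains. Take a maximal such I. Every a ∉ I acts surjectively on the non-zero module D/ID. Hence I is prime, and no a ∉ I annihilates D/ID.

If D/ID were torsion over R/I, a single a ∉ I would kill a finite set of RH-generators, and hence the whole module. So it is not torsion, and we may take k to be the fraction field of R/I. ∎

We use two facts about a non-zero module N of finite Gorenstein projective dimension n over an associative ring.

- **(G1)** The number n is the largest q such that Ext^q(N,Q) ≠ 0 for some projective Q. The n-th syzygy in any projective resolution of N is Gorenstein projective [Ho, Theorem 2.20].
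- **(G2)** There is an exact sequence 0 → N → V → V′ → 0 in which V has projective dimension n and V′ is Gorenstein projective [CFH, Lemma 2.17].

By definition, a Gorenstein projective module embeds in a free module in such a way that every homomorphism from it to the ring extends to the free module.

**Proposition 5.2.** *Let H ≤ G and let n, d be finite. Assume one of the following.*

*(a) H is of type FP(R), cd_R H = n and vcd_R G ≤ d.*

*(b) R is a PID, H is of type FP_∞(R), Gcd_R H = n and Gcd_R G ≤ d.*

*Then there is a field k such that H is of type FP_∞(k), Hⁿ(H;kH) ≠ 0, H^q(H;kH) = 0 for q > n, and dim_k G ≤ d.*

*Proof.* Let P → R be a resolution by finitely generated projective RH-modules, of length n in case (a). It splits over R, so k ⊗_R P resolves k for any field k over R. Put D = Hⁿ(H;RH).

*Case (a).* The module D is the top cokernel of Hom_{RH}(P,RH), so it is finitely generated. It is non-zero, since otherwise P could be shortened. Right exactness gives Hⁿ(H;kH) = k ⊗_R D, and the higher groups vanish. Choose k by Lemma 5.1.

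Take G′ of finite index in G with cd_R G′ ≤ d. Then cd_k G′ ≤ d. The complex C(G) is a free kG′-resolution of k. Mapping it to a projective resolution of length at most d and back gives a G′-equivariant augmentation-preserving chain map φ that vanishes above degree d.

This map is controlled. Write G = G′a₁ ∪ … ∪ G′a_m. Given σ, choose a finite F with φ(a_jσ) ∈ C(a_jF) for all j. Then φ(gσ) ∈ C(gF) for all g ∈ G.

*Case (b).* The cohomology of H commutes with direct sums. So (G1) gives D ≠ 0 and H^q(H;RH) = 0 for q > n.

The module Ω = coker(P_{n+1} → P_n) is finitely generated and Gorenstein projective. Embed it in a free module as above. Its image lies in a finitely generated free summand, whose dual then surjects onto Hom_{RH}(Ω,RH). Thus Hom_{RH}(Ω,RH) and its quotient D are finitely generated.

Choose k by Lemma 5.1. The universal coefficient theorem for the R-free complex Hom_{RH}(P,RH) gives Hⁿ(H;kH) ≅ k ⊗_R D ≠ 0, and vanishing in higher degrees.

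Next apply (G2) to the RG-module R. The module V′ is a submodule of a free module, so it is R-free. Hence the sequence splits over R and V is R-free. Thus V_k = k ⊗_R V has a projective kG-resolution Q of length at most d, and it contains a non-zero G-fixed vector w.

With the diagonal action, C(G) ⊗_k V_k is a resolution of V_k. The comparison theorem gives kG-chain maps

C(G) → Q → C(G) ⊗_k V_k,

lifting 1 ↦ w and the identity of V_k respectively. Call the composite θ. Choose a linear map μ: V_k → k with μ(w) = 1, and put φ = (1⊗μ)θ.

This chain map preserves the augmentation and vanishes above degree d. If θ(σ) ∈ C(F) ⊗ V_k, then φ(gσ) ∈ C(gF) for all g. So φ is controlled. ∎

**Proof of Theorem A.** In case (a), replace H by a finite-index subgroup of type FP(R), which is still commensurated. Let n be the dimension of H. Proposition 5.2 with d = n+1, followed by Theorem 3.1, gives dim_k(G,H) ≤ 1 for some field k.

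Theorem 4.1 gives a G-tree whose vertex and edge stabilisers are commensurable with H. Bass–Serre theory gives the graph of groups. If G is finitely generated, pass to an invariant subtree with finite quotient. ∎

**Proof of Theorem B.** Recall from [CW] that cd_ℚ G is the projective dimension of ℚ in the category of discrete ℚG-modules. In that category ℚ[G/U] is projective for each compact open subgroup U [CW, Proposition 3.2]. The chain complex of a tree with compact open stabilisers therefore shows that cd_ℚ G ≤ 1.

Conversely, suppose cd_ℚ G ≤ 1. By van Dantzig's theorem G has a compact open subgroup H, and H is commensurated. Take k = ℚ and X = G/H. Since C₀(X) is projective and cd_ℚ G ≤ 1, the module ker(aug) is projective. So the surjection ∂: C₁(X) → ker(aug) of discrete modules has an equivariant section s.

Put φ₀ = 1, φ₁ = s∂, and φ_q = 0 for q > 1. This is an equivariant chain map, so dim_ℚ(G,H) ≤ 1. Small subgroups are now compact and open, so Theorem 4.1 gives the required tree.

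A compactly generated closed subgroup K is generated by a vertex stabiliser K_v and finitely many further elements. So it acts with finite quotient on an invariant subtree, with stabilisers that are compact and open in K. Thus K is the fundamental group of a finite graph of profinite groups. Such groups are compactly presented [C, Theorem B]. ∎

## 6. Consequences

**Corollary 6.1.** *Let H be a subgroup of type VFP of any group G with vcd G ≤ vcd H + 1. Then the commensurator Comm_G(H) is the fundamental group of a graph of groups whose vertex and edge groups are commensurable with H. Every finitely generated group K with H ≤ K ≤ Comm_G(H) is of type VFP, and it is finitely presented if H is.*

*Proof.* Apply Theorem A to Comm_G(H) and to K. The group K is the fundamental group of a finite graph of groups commensurable with H. So it is of type FP_∞, and finitely presented if H is. Since vcd K < ∞, it is of type VFP. ∎

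Thus, for finitely generated G, Margolis's hypothesis that G is of type VFP follows from his other hypotheses. The next corollary extends [M1, Corollary 1.5], where both groups are assumed finitely presented.

**Corollary 6.2.** *Let G be any group with vcd G ≤ 2. Let H be an infinite commensurated subgroup of type FP₂ and of infinite index. Then H is virtually free, and G is the fundamental group of a graph of groups whose vertex and edge groups are commensurable with H.*

*Proof.* The group H is of type FP₂ and has vcd H ≤ 2, so it is of type VFP. If vcd H = 2, then Proposition 5.2, Theorem 3.1 and Lemma 2.2, applied to a finite-index subgroup of H of type FP, show that H has finite index in G. Hence vcd H = 1, and H is virtually free by [St]. Now apply Theorem A. ∎
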